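\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qedC}{\hfill$\lhd$}

\begin{document}

\title{Recovery of words from a bounded number of subword counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An unknown word is to be identified by questions of the form ``how many times does $y$ occur in it as a scattered subword?''. The best published strategy for binary words of length $n$ asks $O(\sqrt{n\log n})$ questions. We prove that the number of questions need not depend on $n$ at all. Every binary word is determined by the counts of $0$, $1$ and $01$ together with a bounded number of further counts, chosen from these three answers. Over an alphabet of $q$ letters, $O(q^2)$ questions in two rounds suffice.
\end{abstract}

\section{Introduction}

How much must one know about the scattered subwords of a word in order to identify it? The answer depends on how knowledge is measured. If we are given the set of subwords up to some length, without multiplicities, the required length is about $n/2$ for ordinary words of length $n$ \cite{Lo83}. Luchinin, Puzynina and Rao \cite{LPR24} showed that for binary cyclic words it is $\frac34n+O(1)$.

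Multiplicities carry much more information. The multiset of subwords of length $k$ determines a word of length $n$ for some $k=O(\sqrt n)$, by the work of Krasikov and Roditty \cite{KR97}, which relies on \cite{BEK99}. Dud\'ik and Schulman \cite{DS03} proved that $k\geqslant\exp(\Omega(\sqrt{\log n}))$ is necessary.

A third measure, also discussed in \cite{LPR24}, is the \emph{number} of multiplicities that we use. It was introduced by Fleischmann, Lejeune, Manea, Nowotka and Rigo \cite{FLMNR21}. Write $\binom wy$ for the number of occurrences of $y$ as a scattered subword of $w$.

\medskip
\noindent\textbf{Problem:} A word $w$ is hidden. We may choose a word $y$, learn $\binom wy$, and repeat. How many such queries are needed to recover $w$?
\medskip

For binary words, $\lfloor n/2\rfloor+1$ queries were shown to suffice in \cite{FLMNR21}. Richomme and Rosenfeld \cite{RR23} reduced this to $O(\sqrt{n\log n})$. They also obtained $O(\log n)$ queries on average for a uniformly random word, and suggested that $O(\log n)$ might hold in the worst case.

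We solve the problem for every fixed alphabet, up to a constant factor.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. For all integers $Z,M,A\geqslant0$ there is a set $S$ of at most $C$ words, each of the form $0^i1$, $1^i0$, $01^i$ or $10^i$, such that the numbers $\binom wy$, $y\in S$, determine $w$ among the binary words with
$$\binom w0=Z,\qquad \binom w1=M,\qquad \binom w{01}=A .$$
Hence any binary word, of known or unknown length, can be recovered with at most $C+3$ queries asked in two rounds.
\end{theorem}

A word is determined by its projections onto pairs of letters \cite[Chapter~6]{Lo83}, and these projections can be queried in parallel. This gives the following.

\begin{corollary}
Any word over an alphabet of $q\geqslant2$ letters can be recovered with at most $(C+3)\binom q2$ queries asked in two rounds.
\end{corollary}

Our starting point comes from \cite{FLMNR21,RR23}. The count of $10^i$ is a linear form in the lengths of the blocks of 1's, and when its coefficients decay quickly, many short blocks can be read off from one answer. The difficulty is that a long block can imitate a change in an earlier short one. In \cite{RR23} the long blocks are found one at a time. We never locate them. Instead we use the counts of $10^i$ and $01^i$ together, and compare two candidate words at a suitable point where their lattice paths meet. This reduces the problem to showing that certain polynomials with integer coefficients cannot be very small at several random points.

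For that step we use standard estimates for analytic functions, in the spirit of \cite{BEK99}. Playing a count of power series against a random parameter is familiar from the transversality method for Bernoulli convolutions \cite{PS96}. Our polynomials may have zeros of unbounded multiplicity, so transversality fails. We compensate by showing that polynomials with such zeros are rare.

Section 2 fixes notation. Section 3 translates queries into equations and proves the statement about random points. Section 4 contains the proof of Theorem~\ref{th:main}: the queries are described in Subsection 4.1, and their correctness is proved in Subsection 4.2.

\section{Definitions and notation}

From now on words are binary, and $|u|_0$, $|u|_1$ are the numbers of 0's and 1's in $u$. The \emph{mirror} $\tilde u$ is obtained by reversing $u$ and exchanging the two letters. Thus $\binom{\tilde u}{\tilde y}=\binom uy$, and the word $01$ is its own mirror.

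The \emph{path} of $u$ consists of the points $(|p|_0,|p|_1)$, where $p$ runs over the prefixes of $u$. We describe it by two nondecreasing sequences:
\begin{itemize}
\item the \emph{height} $h_u(z)$, for $0\leqslant z<|u|_0$, is the number of 1's before the $(z+1)$-th 0;
\item the \emph{width} $g_u(m)$, for $0\leqslant m<|u|_1$, is the number of 0's before the $(m+1)$-th 1.
\end{itemize}
A \emph{common point} of $u$ and $v$ is a point lying on both paths. Between two consecutive common points one path stays on one side of the other. So if $(z_1,m_1)$ and $(z_2,m_2)$ are consecutive common points, then $h_u-h_v$ does not change sign on $[z_1,z_2)$, and $g_u-g_v$ does not change sign on $[m_1,m_2)$.

\begin{example}
The words $u=0110$ and $v=1001$ have the same counts of $0$, $1$ and $01$. Their common points are $(0,0)$, $(1,1)$ and $(2,2)$. Their heights are $(0,2)$ and $(1,1)$, and the query $100$ distinguishes them.
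\end{example}

We write $(s)_z=s(s-1)\cdots(s-z+1)$, and for $0\leqslant z\leqslant N$ we put
$$\varphi^N_z(s)=\frac{(s)_z}{(N)_z}.$$
The superscript is dropped when $N$ is clear. Logarithms are natural, and $\disc(X,r)$ is the closed complex disc with centre $X$ and radius $r$.

\section{Preliminary observations and auxiliary statements}

Let $u=pu'$ and $v=pv'$, where $u'$ and $v'$ begin with distinct letters and have the same numbers of 0's and of 1's. Put
$$N=|u'|_0-1,\qquad d_z=h_{u'}(z)-h_{v'}(z)\quad(0\leqslant z\leqslant N).$$
Exactly one of $h_{u'}(0)$, $h_{v'}(0)$ is zero, so $d_0\neq0$.

\begin{proposition}\label{pr:eq}
Let $0\leqslant i\leqslant N$ and $s=N-i$. Then $\binom u{10^{i+1}}=\binom v{10^{i+1}}$ if and only if
\begin{equation}\tag{$E_s$}
\sum_{z=0}^N d_z\varphi_z(s)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Classifying occurrences by their first 0 gives
$$\binom u{10^{i+1}}=\sum_z h_u(z)\binom{|u|_0-1-z}{i}.$$
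So the two counts differ by $\sum_z d_z\binom{N-z}i$. Finally, $\binom{N-z}i/\binom Ni=\varphi_z(N-i)$. \qed
\end{proof}

The same holds with the letters exchanged, that is, for the queries $01^{i+1}$ and the differences of widths.

For an integer $0\leqslant s\leqslant N$ define the \emph{mass} $B(s)=\sum_z|d_z|\varphi_z(s)$. For integers $0\leqslant s\leqslant s'\leqslant N$ with $s'>0$ we have $0\leqslant\varphi_z(s)\leqslant(s/s')^z\varphi_z(s')$. Hence the mass is nondecreasing in $s$, and for every $k$,
\begin{equation}\label{eq:tail}
\sum_{z\geqslant k}|d_z|\varphi_z(s)\leqslant (s/s')^k B(s').
\end{equation}

Several consecutive equations force the mass to be large.

\begin{proposition}\label{pr:consec}
Let $1\leqslant k\leqslant s$ and $2s\leqslant s'\leqslant N$. If $(E_s),(E_{s-1}),\dots,(E_{s-k})$ hold, then $B(s')\geqslant (s'/2s)^{k+1}$.
\end{proposition}

\begin{proof}
We have $\varphi_z(s-t)=\varphi_z(s)\,(s-z)_t/(s)_t$, and $(s-z)_t$ has degree $t$ in $z$. Therefore $\sum_z d_z\varphi_z(s)F(z)=0$ for every polynomial $F$ of degree at most $k$.

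Take $F(z)=(z-1)_k/k!$. Then $|F(0)|=1$, the polynomial $F$ vanishes at $1,\dots,k$, and $0\leqslant F(z)\leqslant2^z$ for $z>k$. Thus
$$1\leqslant|d_0|\leqslant\sum_{z>k}|d_z|2^z\varphi_z(s)\leqslant(2s/s')^{k+1}B(s').\eqno\qed$$
\end{proof}

We also need two facts about complex polynomials.

\begin{proposition}\label{pr:disc}
Let $G$ be a polynomial with $|G(0)|\geqslant1$.
\begin{enumerate}
\item[(a)] Let $0<X_0<\rho\leqslant1$, $x\geqslant1$ and $q>0$. Suppose that $\disc(X_0,e^{-x})$ lies in $\{|X|<\rho\}$ and that $|G|\leqslant e^{-q}$ on this disc. Then
$$\log\max_{|X|\leqslant\rho}|G(X)|\geqslant\frac q{2x}\log\frac\rho{X_0}.$$
\item[(b)] Suppose that $\deg G\leqslant D$, where $D\geqslant1$, and that $|G|$ takes a value at least $2|G(X_0)|$ on $\disc(X_0,r)$. Then $G$ has a zero within distance $2Dr$ of $X_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\beta(X)=\rho(X-X_0)/(\rho^2-X_0X)$. Then $|\beta|=1$ on the circle $|X|=\rho$, and $|\beta|\geqslant e^{-x}/2\geqslant e^{-2x}$ on the boundary of the small disc. The function $\log|G|-\frac q{2x}\log|\beta|$ is subharmonic between the two circles. It is at most $0$ on the inner circle, and equals $\log|G|$ on the outer one. The point $0$ lies between the circles because $|G(0)|\geqslant1$, and $|\beta(0)|=X_0/\rho$. The maximum principle gives the claim.

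(b) Otherwise, factoring $G$ shows that $|G(X)/G(X_0)|\leqslant(1+\frac1{2D})^D<2$ on the disc. \qed
\end{proof}

We now come to the main auxiliary statement. It involves an integer parameter $Q$, and we always write
$$\kappa=Q^{50}.$$

\begin{definition}\label{def:probe}
A \emph{probe of size $T$} is a pair $(\cN,I)$, where $\cN$ is a nonempty set of integers in $[T/Q^9,T]$ and $I$ is an interval of at least $T/Q^9$ consecutive integers. It must be of one of two types:
\begin{itemize}
\item \emph{fast}: $Q^{-4}\leqslant1-i/N\leqslant Q^{-3}$ for all $N\in\cN$ and $i\in I$;
\item \emph{slow}: $Q^{-9}\leqslant i/N\leqslant\frac1{10}$ for all $N\in\cN$ and $i\in I$, and $\max I\leqslant2\min I$.
\end{itemize}
A \emph{test sequence of scale $\ell$} is a sequence $(d_z)_{0\leqslant z<\Lambda}$ with $d_0\neq0$ which is the difference of two nondecreasing integer sequences with values in $[0,V]$. Its \emph{threshold} is $e^{-\pi}$. The parameters depend on the type of the probe:
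$$(\Lambda,V,\pi)=\begin{cases}(\ell,\ 2\kappa\ell,\ \frac14\ell\log Q)&\text{for a fast probe},\\ (\kappa\ell,\ \ell,\ Q^{40}\ell)&\text{for a slow probe}.\end{cases}$$
\end{definition}

\begin{proposition}\label{pr:generic}
There are absolute integer constants $K$, $Q_0\geqslant200$ and $C_1\geqslant\ell_0\geqslant10^4$ such that the following holds. Let $Q\geqslant Q_0$, let $T\geqslant Q^{C_1}$, and let $(\cN,I)$ be a probe of size $T$. Then there are $i_1,\dots,i_K\in I$ such that
$$\max_{1\leqslant b\leqslant K}\Big|\sum_{z<\Lambda}d_z\varphi^N_z(N-i_b)\Big|>e^{-\pi}$$
for every $N\in\cN$, every integer $\ell$ with $\ell_0\leqslant\ell\leqslant10\log T/\log Q$, and every test sequence $d$ of scale $\ell$.
\end{proposition}

\begin{proof}
Fix a large absolute constant $\Gamma\geqslant80$. Then fix, in this order, a large $Q_0\geqslant\Gamma$, the number $K=10^5\Gamma^2$, a large $\ell_0$, and a large $C_1$. Choose $i_1,\dots,i_K$ independently and uniformly from $I$. For a fixed $\ell$, we show that the conclusion fails for some $(N,d)$ with probability at most $(K\ell+1)e^{-\sqrt\ell}$. The sum of these bounds over $\ell\geqslant\ell_0$ is less than $1$, so this suffices.

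\medskip
\noindent\textbf{Notation and estimates.} Put
$$D=2\kappa\ell,\qquad x_*=\frac{\ell\log Q}{\Gamma^2},\qquad X_b=X_b(N)=1-\frac{i_b}N .$$
Then $\Lambda,V\leqslant D\leqslant T^{1/20}$ and $\Gamma x_*\leqslant\frac18\log T$. The number of test sequences is at most
\begin{equation}\label{eq:count}
\binom{\Lambda+V}{V}^2\leqslant Q^{300\ell}=e^{300\Gamma^2x_*}.
\end{equation}
Call $x$ \emph{large} if $x\geqslant\sqrt\ell\log Q$. In that case $e^{x/100}\geqslant D$. The number $x_*$ is large, and so is $x_*/J^2$ for $1\leqslant J\leqslant\ell^{1/5}$.

To a pair $(N,d)$ we attach the polynomials
$$P(X)=\sum_{z<\Lambda}d_zX^z,\qquad f(X)=\sum_{z<\Lambda}d_z\varphi_z^N(NX).$$
Both have constant term $d_0$. Failure means that $|f(X_b)|\leqslant e^{-\pi}$ for all $b$. For $|X|\leqslant1$, each factor $(NX-t)/(N-t)$ of $\varphi_z^N(NX)$ is within $4D/N$ of $X$. Hence on the unit disc
\begin{equation}\label{eq:approx}
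|P|\leqslant D^2,\qquad |f-P|\leqslant 8D^4/N\leqslant T^{-1/2}.
\end{equation}

For a fast probe let $\eta=3\log Q$ and $J_0=\Gamma$. For a slow probe let $\eta=\eta(N)=\min I/N$ and $J_0=Q^{18}$. In both cases $\eta\geqslant Q^{-9}$ and, for every $X_0=1-i/N$ with $i\in I$,
\begin{equation}\label{eq:annulus}
X_0\leqslant e^{-\eta},\qquad \disc(X_0,Q^{-11})\subset\{e^{-4\eta}\leqslant|X|\leqslant e^{-0.9\eta}\}.
\end{equation}
We also have
\begin{equation}\label{eq:growth}
e^{J\eta}\geqslant(QJ)^{10^4}\qquad\text{for all }J\geqslant J_0 .
\end{equation}
Indeed, $e^{J\eta}=Q^{3J}$ for a fast probe, while for a slow probe $J\eta\geqslant\sqrt J$ and $J\geqslant Q$.

We shall use three further facts.

\smallskip
(i) \emph{Let $x$ be large and $J\geqslant J_0$. If $|P|\leqslant e^{-Jx}$ or $|f|\leqslant e^{-Jx}$ on $\disc(X_b,e^{-x})$, then $J\leqslant\ell^{1/10}$.} Indeed, Proposition~\ref{pr:disc}(a) with $\rho=e^{-\eta/2}$ gives $\log(2D^2)\geqslant J\eta/4$. So $e^{J\eta}\leqslant D^{12}$, and we apply \eqref{eq:growth}.

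\smallskip
(ii) \emph{Fix $N\in\cN$, a nonzero polynomial of degree at most $D$, and a large $x\leqslant\log T$. The probability that $X_b(N)$ is within $3De^{-x}$ of a zero of the polynomial is at most $e^{-x/2}$.} Indeed, it is at most $D(6De^{-x}N+1)/|I|\leqslant7D^2Q^9e^{-x}$.

\smallskip
(iii) \emph{For large $x$ there is a fixed subset of $\cN$ of size at most $e^{2x}$, the $x$-net, such that every $N\in\cN$ has a representative $N^*$ in it with $|X_b(N)-X_b(N^*)|\leqslant e^{-x}/2$ for all $b$.} To get it, split $\cN$ into classes within which all ratios are at most $1+e^{-x}/2$, and take one element of each class.

\smallskip
A \emph{level} is a number $J=20^tJ_0\leqslant\ell^{1/5}$, where $t\geqslant0$ is an integer. For a level $J$ put
$$x(J)=x_*/J^2,\qquad q(J)=Jx(J)=x_*/J .$$
The next claim says that few test sequences give a polynomial which is small on a whole disc.

\begin{claim}
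Fix a level $J$, an element $N\in\cN$, and $X_0=1-i/N$ with $i\in I$. Write $x=x(J)$, $q=q(J)$ and $\eta=\eta(N)$. As $d$ ranges over the test sequences with $|P|\leqslant e^{-q}$ on $\disc(X_0,e^{-x}/2)$, the initial segment $(d_z)_{z\leqslant q/(8\eta)}$ takes at most $e^x$ values.
\end{claim}

\noindent\textit{Proof of the claim.}
Let $\rho=e^{-\eta/2}$, so that $1-\rho\geqslant Q^{-9}/3$. Let $\delta_z=d_z-d_{z-1}$ for $0\leqslant z<\Lambda$, with $d_{-1}=0$, and let $\delta_z=0$ for $z\geqslant\Lambda$. Then $\sum_z|\delta_z|\leqslant2D$. Call an index $z$ \emph{heavy} for $d$ if
$$\sum_{t\geqslant0}|\delta_{z+t}|\rho^t\geqslant\tfrac12(1-\rho)e^{J\eta/24}.$$
The left side, summed over all $z$, is at most $2D/(1-\rho)$. So there are at most $\theta D$ heavy indices, where $\theta=36Q^{18}e^{-J\eta/24}<1$.

Suppose that two of our sequences, $d$ and $\hat d$, first differ at an index $z\leqslant q/(8\eta)$. Let $G=X^{-z}(P-\hat P)$. This is a polynomial with $|G(0)|\geqslant1$. By \eqref{eq:annulus}, on $\disc(X_0,e^{-2x})$ we have
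$$|G|\leqslant2e^{-q}e^{4\eta z}\leqslant e^{-q/3}.$$
Proposition~\ref{pr:disc}(a) now gives
$$e^{J\eta/24}\leqslant\max_{|X|\leqslant\rho}|G(X)|\leqslant\frac1{1-\rho}\sum_{t\geqslant0}\big(|\delta_{z+t}|+|\hat\delta_{z+t}|\big)\rho^t .$$
Thus $z$ is heavy for $d$ or for $\hat d$. Moreover, $\delta_z\neq\hat\delta_z$.

It follows that the initial segment is determined by the set of heavy indices and the values of $\delta_z$ on this set. There are at most $(e/\theta)^{\theta D}$ choices for the set. Since $\sum_z|\delta_z|\leqslant2D$, there are at most $(6e/\theta)^{\theta D}$ choices for the values. By \eqref{eq:growth}, the logarithm of the product is at most
$$6\sqrt\theta\,D\leqslant72\,Q^{59}\ell\,(QJ)^{-200}\leqslant\ell/J^4\leqslant x ,$$
where the last step uses $J\geqslant\Gamma$. \qedC

\medskip
We can now bound the probability of failure. Define
$$x_1=\begin{cases}x_*&\text{if }J_0x_*\leqslant\frac18\log T,\\ \frac14\log T&\text{otherwise.}\end{cases}$$
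Then $x_1\geqslant x_*$ and $\pi\geqslant4J_0x_1$. Indeed, for a fast probe the first alternative always holds and $\pi=\frac14\Gamma^2x_*$. For a slow probe, $x_1\leqslant2J_0x_*$ and $8J_0^2x_*\leqslant Q^{40}\ell$.

Suppose that the conclusion fails for $(N,d)$. There are two cases.

\medskip
\noindent\textbf{Case 1.} For every $b$, the function $|f|$ exceeds $e^{-2J_0x_1}$ somewhere on $\disc(X_b,e^{-x_1})$.

\medskip
Suppose first that $x_1=\frac14\log T$. By Proposition~\ref{pr:disc}(b), every $X_b$ is within $2De^{-x_1}$ of a zero of $f$. By \eqref{eq:count} there are at most $T^{3001}$ pairs $(N,d)$. So by (ii) this case has probability at most $T^{3001-K/8}\leqslant e^{-\sqrt\ell}$.

Suppose next that $x_1=x_*$ and $J_0x_*\leqslant\frac18\log T$. Then both $e^{-\pi}$ and $T^{-1/2}$ are at most $\frac1{10}e^{-2J_0x_*}$. By \eqref{eq:approx}, Proposition~\ref{pr:disc}(b) applies to $P$. Hence, for the representative $N^*$ in the $x_*$-net, every $X_b(N^*)$ is within $3De^{-x_*}$ of a zero of $P$. The polynomial $P$ does not depend on $N$. So the probability is at most
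$$\exp\big((2+300\Gamma^2-K/2)x_*\big)\leqslant e^{-\sqrt\ell}.$$

\medskip
\noindent\textbf{Case 2.} For some $b$ we have $|f|\leqslant e^{-2J_0x_1}$ on $\disc(X_b,e^{-x_1})$.

\medskip
Say that $P$ is \emph{small at level $J$} at a point $X$ if $|P|\leqslant e^{-q(J)}$ on $\disc(X,e^{-x(J)})$.

By (i), $J_0$ is a level. Put $y=x(J_0)$, which is large and at most $x_1$. Apply Hadamard's three-circle theorem to $f$, with centre $X_b$ and radii $e^{-x_1}\leqslant e^{-y}\leqslant Q^{-11}$. On $\disc(X_b,e^{-y})$ it gives
$$\log|f|\leqslant\log(2D^2)-2J_0(y-11\log Q)\leqslant-J_0y-1 .$$
Since $J_0y\leqslant\frac18\log T$, it follows from \eqref{eq:approx} that $P$ is small at level $J_0$ at $X_b$.

Let $J$ be the largest level at which $P$ is small at one of the points $X_1,\dots,X_K$, say at $X_c$. By (i), $20J$ is also a level. Write $x=x(J)$ and $q=q(J)$, so that $x(20J)=x/400$ and $q(20J)=q/20$.

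Let $N^*$ be the representative of $N$ in the $x$-net, and let $\eta=\eta(N^*)$. Then $|P|\leqslant e^{-q}$ on $\disc(X_c(N^*),e^{-x}/2)$. Let $P^*$ be the sum of the terms of $P$ of degree at most $q/(8\eta)$. By the claim, $P^*$ belongs to a set of at most $e^x$ nonzero polynomials, and this set depends only on $\ell$, $J$, $N^*$ and $i_c$.

Each disc $\disc(X_b(N),e^{-x/400})$ lies in $\disc(X_b(N^*),Q^{-11})$. So on it, by \eqref{eq:annulus},
$$|P-P^*|\leqslant D^2e^{-0.9q/8}\leqslant\tfrac1{10}e^{-q/20}.$$
Since $P$ is not small at level $20J$ at $X_b(N)$, the function $|P^*|$ exceeds $\frac9{10}e^{-q/20}$ somewhere on this disc. At the centre, on the other hand,
$$|P^*(X_b(N))|\leqslant e^{-\pi}+T^{-1/2}+\tfrac1{10}e^{-q/20}\leqslant\tfrac3{10}e^{-q/20}.$$
By Proposition~\ref{pr:disc}(b) and (iii), every $X_b(N^*)$ is within $3De^{-x/400}$ of a zero of $P^*$.

Fix $J$, $c$ and $N^*$, condition on $i_c$, and apply (ii) to the other $K-1$ indices. Summing over $c$, $N^*$ and $P^*$, the probability for a given level is at most
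$$K\,e^{2x}\,e^{x}\,e^{-(K-1)x/800}\leqslant Ke^{-x}\leqslant Ke^{-\sqrt\ell}.$$
There are at most $\ell$ levels. Together with Case 1, this gives the required bound. \qed
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Notation and general structure of the proof}

If $A=0$ or $A\geqslant ZM$, at most one word has the given counts. So assume $0<A<ZM$, and put $a=A/(ZM)$. Exchanging the letters replaces $A$ by $ZM-A$, so we may assume that $a\leqslant\frac12$.

Consider distinct words $u,v$ with counts $Z,M,A$, and let $p$ be their longest common prefix. We call the pair \emph{left-oriented} if
$$|p|_0\leqslant\sqrt a\,Z\qquad\text{and}\qquad M-|p|_1\geqslant aM/2 .$$
The mirrors $\tilde u,\tilde v$ have counts $M,Z,A$, and hence the same value of $a$. Lemma~\ref{lem:orient} below shows that $(u,v)$ or $(\tilde u,\tilde v)$ is left-oriented. It is therefore enough to construct a set $S'(Z,M,A)$ of bounded size that separates all left-oriented pairs. We then take $S$ to consist of $S'(Z,M,A)$ and the mirrors of the words in $S'(M,Z,A)$.

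Take the constants from Proposition~\ref{pr:generic}, and put $k=4C_1+200$. Let $Q$ be the least integer with $Q\geqslant Q_0$ and $Q^8\geqslant1/a$. Then
\begin{equation}\label{eq:Q}
a\geqslant Q^{-8},\qquad \sqrt a\,Q^4\leqslant Q_0^4 .
\end{equation}

If $Z<kQ^4$, let $S'$ consist of the words $10^{Z-z}$ with $0\leqslant z\leqslant\sqrt a\,Z$. By \eqref{eq:Q} there are at most $kQ_0^4+1$ of them. The one with $z=|p|_0$ corresponds to the equation $(E_0)$, which reads $d_0=0$ and is false. So this query separates the pair. From now on we assume that $Z\geqslant kQ^4$.

\medskip
\noindent\textbf{Queries of the form $10^{i+1}$.} Put $L=\lceil Z/Q^4\rceil$, so that $k\leqslant L\leqslant2Z/Q^4$. We split the possible values of $|p|_0$ into windows of length $L$. For each integer $t\geqslant0$ with $tL\leqslant\sqrt a\,Z$, let
$$\cN_t=\{Z-1-z:\ tL\leqslant z<(t+1)L,\ z\leqslant\sqrt a\,Z\},$$
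and put $i(t,\sigma)=Z-1-(t+1)L-\sigma$. For $N\in\cN_t$ we have
\begin{equation}\label{eq:slack}
N\geqslant Z/4\geqslant Q^4L/8,\qquad \sigma<N-i(t,\sigma)\leqslant\sigma+L .
\end{equation}
Hence $\cN_t$ and $I_t=\{i(t,\sigma):L\leqslant\sigma<2L\}$ form a fast probe of size $Z$. For each $t$ we put into $S'$ the words $10^{i+1}$ for the following values of $i$:
\begin{itemize}
\item $i=i(t,\sigma)$ with $\sigma\in\{0,1,\dots,k\}\cup\{QL,Q^2L\}$;
\item if $Z\geqslant Q^{C_1}$, the $K$ values given by Proposition~\ref{pr:generic} for $(\cN_t,I_t)$.
\end{itemize}

\noindent\textbf{Queries of the form $01^{i+1}$.} These are used only if $M\geqslant Q^{C_1}$. Put $Y=\lfloor aM/100\rfloor$, so that $Y\geqslant M/Q^9$ by \eqref{eq:Q}. The integers in $[aM/2-1,M-1]$ and the integers in $[3Y,4Y)$ form a slow probe of size $M$. We put into $S'$ the words $01^{i+1}$ for $i=Y$, for $i=2Y$, and for the $K$ values given by Proposition~\ref{pr:generic} for this probe.

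\medskip
By \eqref{eq:Q} there are at most $Q_0^4+1$ windows. So
$$|S'|\leqslant(Q_0^4+1)(k+K+3)+K+2,$$
which is an absolute constant.

Suppose, for a contradiction, that a left-oriented pair $u=pu'$, $v=pv'$ gives equal answers to all queries in $S'$. Let $N$, $d_z$ and $B(s)$ be as in Section 3, and let $t$ be the window with $N\in\cN_t$. Put
$$s_1=N-i(t,QL),\qquad s_2=N-i(t,Q^2L),\qquad s_3=N,\qquad B_j=B(s_j).$$
By Proposition~\ref{pr:eq}, the equations $(E_{s_1})$ and $(E_{s_2})$ hold. Let $s_0$ stand for any of the values $N-i$ with $i\in I_t$. By \eqref{eq:slack},
\begin{equation}\label{eq:ratio}
s_j/s_{j+1}\leqslant3/Q\leqslant Q^{-1/2}\qquad(j=0,1,2).
\end{equation}

When $M\geqslant Q^{C_1}$, we use the same notation with primes for the widths. Thus $N'=|u'|_1-1$ and $d'_m=g_{u'}(m)-g_{v'}(m)$. We put
$$s'_1=N'-2Y,\qquad s'_2=N'-Y,\qquad s'_3=N',$$
and $B'_j$ is the corresponding mass. Left orientation places $N'$ in the slow probe, and the equations for $s'_1$ and $s'_2$ hold. If $s'_0$ is any of the values $N'-i$ with $3Y\leqslant i<4Y$, then
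\begin{equation}\label{eq:ratio2}
s'_j/s'_{j+1}\leqslant1-Y/N'\leqslant\exp(-Q^{-9})\qquad(j=0,1,2).
\end{equation}
Since $|d_z|\leqslant M$ and $|d'_m|\leqslant Z$, summing geometric series gives
\begin{equation}\label{eq:trivial}
B_3,B'_3\leqslant ZM,\qquad B_2\leqslant2M,\qquad B'_2\leqslant2Q^9Z .
\end{equation}

The contradiction comes from the following two shapes of the pair $(u',v')$. We say that it is
\begin{itemize}
\item \emph{long at scale $\lambda$} if $\lambda\leqslant|u'|_0$ and $h_{u'}(\lambda-1),\,h_{v'}(\lambda-1)\leqslant2\kappa\lambda$;
\item \emph{tall at scale $\lambda$} if $\kappa\lambda\leqslant|u'|_1$ and $g_{u'}(\kappa\lambda-1),\,g_{v'}(\kappa\lambda-1)\leqslant\lambda$.
\end{itemize}
Lemma~\ref{lem:mass} shows that $B_1$ is large. Lemma~\ref{lem:descent} finds a scale at which the pair is long or tall and the relevant mass is small. Lemma~\ref{lem:kill} excludes this when the scale is within the range of Proposition~\ref{pr:generic}. Lemma~\ref{lem:final} combines these statements.

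\subsection{Lemmas constituting the proof}

\begin{lemma}\label{lem:orient}
For any distinct words $u,v$ with counts $Z,M,A$, at least one of the pairs $(u,v)$ and $(\tilde u,\tilde v)$ is left-oriented.
\end{lemma}

\begin{proof}
Put $\alpha=|p|_0/Z$ and $\beta=(M-|p|_1)/M$. A 0 in $p$ and a 1 after $p$ always form an occurrence of $01$. Conversely, every occurrence of $01$ has its 0 in $p$ or its 1 after $p$. Hence $\alpha\beta\leqslant a\leqslant\alpha+\beta$. If $\alpha\leqslant\beta$, this gives $\alpha\leqslant\sqrt a$ and $\beta\geqslant a/2$, so $(u,v)$ is left-oriented.

Otherwise let $r$ be the longest common suffix of $u$ and $v$. It does not overlap $p$, so
$$|r|_1/M\leqslant\beta<\alpha\leqslant(Z-|r|_0)/Z .$$
The two outer terms are the values of $\alpha$ and $\beta$ for $(\tilde u,\tilde v)$. So the previous argument applies to that pair. \qed
\end{proof}

\begin{lemma}\label{lem:mass}
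We have $B_1>(\kappa Q^{C_1})^2$. In particular, $M\geqslant Q^{C_1}$.
\end{lemma}

\begin{proof}
The queries with $\sigma=0,\dots,k$ give the equations $(E_s),\dots,(E_{s-k})$ for some $s$ with $k<s\leqslant L+k\leqslant2L$. Since $s_1\geqslant QL$, Proposition~\ref{pr:consec} gives
$$B_1\geqslant(Q/4)^{k+1}\geqslant Q^{(k+1)/2}>Q^{2C_1+100}.$$
The second statement follows from $B_1\leqslant B_2\leqslant2M$. \qed
\end{proof}

So the queries $01^{i+1}$ are present in $S'$, and the primed quantities are defined.

\begin{lemma}\label{lem:descent}
Let $j\in\{1,2\}$, and let $\ell\geqslant\ell_0$ be an integer with $B_{j+1},B'_{j+1}\leqslant Q^{\ell/2}$. Then there is an integer $\lambda$ with $\ell_0\leqslant\lambda\leqslant\ell$ for which one of the following holds:
\begin{enumerate}
\item[\rm(L)] the pair is long at scale $\lambda$, and $B_j\leqslant(\kappa\lambda)^2$;
\item[\rm(T)] the pair is tall at scale $\lambda$, and $B'_j\leqslant(\kappa\lambda)^2$.
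\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, \eqref{eq:ratio} and \eqref{eq:ratio2},
\begin{equation}\label{eq:tails}
\sum_{z\geqslant\ell}|d_z|\varphi^N_z(s_j)\leqslant1,\qquad \sum_{m\geqslant\kappa\ell}|d'_m|\varphi^{N'}_m(s'_j)\leqslant1 .
\end{equation}
Let $(z_*,m_*)$ be the last common point of $u'$ and $v'$ in the box $[0,\ell]\times[0,\kappa\ell]$. If it is not the end of the paths, let $(z^+,m^+)$ be the next common point, which lies outside the box. We consider three cases.

\medskip
\noindent\textbf{Case 1.} $z^+>\ell$ and $m^+\leqslant\kappa\ell$.

\medskip
For $z<\ell$ both heights are at most $\kappa\ell$. So the pair is long at scale $\ell$, and $B_j\leqslant\kappa\ell^2+1$ by \eqref{eq:tails}. Thus (L) holds with $\lambda=\ell$.

\medskip
\noindent\textbf{Case 2.} $z^+\leqslant\ell$ and $m^+>\kappa\ell$.

\medskip
For $m<\kappa\ell$ both widths are at most $\ell$. In the same way, (T) holds with $\lambda=\ell$.

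\medskip
\noindent\textbf{Case 3.} Either $z^+>\ell$ and $m^+>\kappa\ell$, or $(z_*,m_*)$ is the end of the paths.

\medskip
Now $d_z$ does not change sign for $z_*\leqslant z<\ell$, so there is no cancellation among these terms of $(E_{s_j})$. The terms with $z<z_*$ have total absolute value at most $z_*m_*$, and those with $z\geqslant\ell$ at most $1$. The whole sum is zero, so the middle terms have total absolute value at most $z_*m_*+1$. The same argument applies to the widths. Hence
$$B_j,\ B'_j\leqslant2(z_*m_*+1).$$

Put $\lambda=\max(z_*,\lfloor m_*/\kappa\rfloor)\leqslant\ell$. If $\lambda<\ell_0$, then
$$B_1\leqslant B_j\leqslant2(\kappa\ell_0^2+1),$$
which contradicts Lemma~\ref{lem:mass} because $\ell_0\leqslant C_1$. So $\lambda\geqslant\ell_0$. We have $z_*\leqslant\lambda$ and $m_*\leqslant2\kappa\lambda$, so both masses are at most $(\kappa\lambda)^2$. Both paths pass through $(z_*,m_*)$. Therefore (L) holds if $\lambda=z_*$, and (T) holds if $\lambda=\lfloor m_*/\kappa\rfloor$. \qed
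\end{proof}

\begin{lemma}\label{lem:kill}
Let $j\in\{1,2\}$ and $\lambda\geqslant\ell_0$. Statement {\rm(L)} is false if $Z\geqslant Q^{C_1}$ and $\lambda\leqslant10\log Z/\log Q$. Statement {\rm(T)} is false if $\lambda\leqslant10\log M/\log Q$.
\end{lemma}

\begin{proof}
Suppose that (L) holds. Then $(d_z)_{z<\lambda}$ is a test sequence of scale $\lambda$ for the fast probe $(\cN_t,I_t)$. For each of the $K$ values $i_b$ chosen for this probe, the equation $(E_{N-i_b})$ holds. By \eqref{eq:tail} and \eqref{eq:ratio},
$$\Big|\sum_{z<\lambda}d_z\varphi^N_z(N-i_b)\Big|\leqslant Q^{-\lambda/2}B_1\leqslant Q^{-\lambda/2}(\kappa\lambda)^2\leqslant Q^{-\lambda/4}.$$
This contradicts Proposition~\ref{pr:generic}.

Suppose that (T) holds. Then $(d'_m)_{m<\kappa\lambda}$ is a test sequence of scale $\lambda$ for the slow probe. By \eqref{eq:tail} and \eqref{eq:ratio2}, each of the $K$ truncated sums is at most
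$$\exp(-Q^{-9}\kappa\lambda)\,(\kappa\lambda)^2\leqslant\exp(-Q^{40}\lambda)$$
in absolute value. This again contradicts Proposition~\ref{pr:generic}. \qed
\end{proof}

The two probes work up to different scales when $Z$ and $M$ are very different. For this reason we apply Lemma~\ref{lem:descent} twice.

\begin{lemma}\label{lem:final}
The set $S'$ separates every left-oriented pair.
\end{lemma}

\begin{proof}
We continue with the pair $u,v$ that is assumed not to be separated. Let $T_1=\max(Z,M)$ and $T_2=\min(Z,M)$. By Lemma~\ref{lem:mass}, $T_1\geqslant Q^{C_1}$.

Put $\ell=\lfloor10\log T_1/\log Q\rfloor$. Then $\ell\geqslant\ell_0$ and $Q^{\ell/2}\geqslant T_1^4\geqslant ZM$. By \eqref{eq:trivial}, Lemma~\ref{lem:descent} applies with $j=2$. Lemma~\ref{lem:kill} leaves two possibilities.
\begin{itemize}
\item (L) holds and $Z<M$. Then $\lambda\leqslant Z$, so $B_2\leqslant(\kappa Z)^2$. Also $B'_2\leqslant2Q^9Z$ by \eqref{eq:trivial}.
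\item (T) holds and $M<Z$. Then $\kappa\lambda\leqslant M$, so $B'_2\leqslant M^2$. Also $B_2\leqslant2M$ by \eqref{eq:trivial}.
\end{itemize}
In either case $B_2,B'_2\leqslant(\kappa T_2)^2$. Since $B_1\leqslant B_2$, Lemma~\ref{lem:mass} shows that $T_2\geqslant Q^{C_1}$. In particular $T_2\geqslant\kappa$, so $B_2,B'_2\leqslant T_2^4$.

Now put $\ell=\lfloor10\log T_2/\log Q\rfloor$. Then $\ell\geqslant\ell_0$ and $Q^{\ell/2}\geqslant T_2^4$, so Lemma~\ref{lem:descent} applies with $j=1$. It gives (L) or (T) for some $\lambda\leqslant10\log T_2/\log Q$. Lemma~\ref{lem:kill} excludes both, a contradiction. \qed
\end{proof}

Lemmas~\ref{lem:orient} and~\ref{lem:final} prove Theorem~\ref{th:main}. The strategy is deterministic: once $Z$, $M$ and $A$ are known, a suitable set $S$ can be found by a finite search.

\section{Conclusions}

We have shown that over any fixed alphabet a bounded number of subword counts, obtained in two rounds, determines a word of any length. The constant produced by the proof is enormous, and its true value is unknown. We have also bounded only the number of queries. The proof gives no efficient way of computing the word from the answers.

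Three further questions seem natural. The first is whether one round of boundedly many queries suffices when the length is known. The second is the correct dependence on the size of the alphabet. The third concerns the cyclic words of \cite{LPR24}: can they also be recovered from a bounded number of counts of cyclic subwords? Our argument starts at the first position where two words differ, and cyclic words have no such position. Finally, our queries are in general long words, so Theorem~\ref{th:main} does not improve the known bounds for recovery from all subwords of a given length.

\end{document}
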